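# A White Noise Framework for Nonparametric Regression without Smoothness Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that random-design regression and the Gaussian white noise model have the same attainable quadratic risks, at every smoothness level and for every known design distribution. Over any class that is totally bounded in the supremum norm, every estimator of a bounded Hilbert-valued parameter in one model is matched by an estimator in the other, simultaneously at all regression functions. The regression noise is subject only to a variance bound. The cost is an arbitrarily small fraction of the sample and an exponentially small remainder. For Gaussian noise and the integrated $L_2$-distance we prove a second comparison, valid for all square-integrable functions. It gives asymptotic equality of Bayes and minimax risks without boundedness. A third result transfers exponential posterior concentration between the models. These theorems apply below the smoothness threshold at which Le Cam equivalence fails. Applications include exact risks for random series and Gaussian process priors. We also treat density estimation and sparse additive models.

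## 1. Introduction

Suppose that we observe
$$y_i=f(x_i)+e_i,\qquad i=1,\dots,n,$$
where the design points $x_i$ are drawn independently from a distribution $\mu$ and the errors are centered. The natural measure of prediction error is the integrated $L_2$-distance
$$\|f-g\|_2=\Big\{\int (f-g)^2\,d\mu\Big\}^{1/2}.$$

Bayesian theory for this distance has advanced by removing assumptions one at a time. Huang [12] treated uniformly bounded priors, and van der Vaart and van Zanten [26] treated sufficiently smooth Gaussian processes. Xie, Jin and Xu [28] asked for one framework covering many unbounded priors. They built it on sieves satisfying
$$\|f-f_0\|_\infty^2\lesssim m_n\|f-f_0\|_2^2+1,\qquad m_n\epsilon_n^2\to0,\tag{1.1}$$
where $\epsilon_n$ is the contraction rate. Their univariate examples require smoothness $\alpha>1/2$. Rosa [23] removed this restriction for Sobolev-type Gaussian processes and for classes of random series priors. These results give the order of the error for priors with a particular structure.

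Much more is known in the white noise model, including exact constants, oracle inequalities and rates for nonlinear functionals. Le Cam's theory carries such results over to Gaussian regression on $[0,1]^p$ when $\alpha>p/2$ [2, 3, 22], and to additive regression under related conditions [14]. The smoothness condition is necessary: in one dimension, equivalence already fails at $\alpha=1/2$ [4]. Outside that theory, exact risks have been transferred for particular classes [8, 9, 29]. For general classes and heavy-tailed noise, recent work concerns rates [18].

This raises a basic question. Does the white noise model determine the risks attainable in regression when neither smoothness nor a particular structure is available? For quadratic losses we show that it does.

1. Over any class that is totally bounded in the supremum norm, regression with noise of variance at most $\sigma^2$ is equivalent to white noise for all bounded quadratic estimation problems (Theorem 2.1). The key step is an explicit map that turns a white noise estimator into a regression estimator with the same bias and no larger variance.
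2. For the integrated $L_2$-distance, the two models can be compared for every prior with a finite second moment, with no boundedness assumption (Theorem 2.2). Under a Lindeberg-type condition, their Bayes and minimax risks agree, constants included (Theorem 2.3).
3. For any prior whose posteriors are consistent in the supremum norm, the two posteriors have the same large deviations at the scale of the contraction rate (Theorem 2.4).

Several ingredients are borrowed. The transfer map uses the Fock space structure shared by Gaussian and Poisson processes [17], and extends the unbiased estimation of polynomials under Poisson sampling [27]. Kunisky [16] showed that Gaussian and Poisson likelihood ratios obey the same norm formula under a fixed null. The order we obtain is related to the "less noisy" order on channels [19]. Localization by a pilot estimator follows [20]. Exchanging observations inside a free energy or a mutual information is a standard universality technique [6, 15], and we combine it with the relation between information and estimation error [10].

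Section 2 states the main results. Section 3 gives applications and Section 4 gives extensions. All proofs are in Section 5.

### Notations

Throughout, $(\mathcal X,\mu)$ is a standard Borel probability space, and $\mu$ and $\sigma>0$ are known. We write $L_2=L_2(\mu)$, with inner product $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_\infty$ for the essential supremum. We use a jointly measurable version of $(f,x)\mapsto f(x)$. The letter $\mathbb H$ denotes a separable Hilbert space with norm $\|\cdot\|$. An isonormal process $W$ on a Hilbert space is a centered Gaussian process whose covariance is the inner product.

We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $z_+=\max(z,0)$. The constants $C,c>0$ may change from line to line. Estimators may be randomized, since averaging out the randomization does not increase a quadratic risk.

## 2. The framework and main results

For $f\in L_2$, let $\mathcal P(f)$ be the set of laws of $(x,y)$ such that
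$$x\sim\mu,\qquad \mathbb E(y\mid x)=f(x),\qquad \operatorname{var}(y\mid x)\le\sigma^2 .$$
The noise may thus be heteroscedastic and heavy-tailed. We write $\mathbb E_P$ for expectation under sampling from $P$, and $\mathbb E_f$ when the noise is $\mathrm N(0,\sigma^2)$.

In the *white noise model of size* $t>0$ one observes
$$Y(u)=\langle f,u\rangle+\sigma t^{-1/2}W(u),\qquad u\in L_2 .$$
Its law is $Q_{f,t}$ and its expectation is $\mathbb E_{f,t}$. By sufficiency, two independent observations of sizes $t$ and $t'$ are equivalent to one of size $t+t'$.

We begin with the transfer map. Let $T$ be a bounded $\mathbb H$-valued statistic of $Y$. Its Wiener–Itô expansion gives symmetric kernels $g_k\in L_2(\mu^k;\mathbb H)$ such that
$$\mathbb E_{f,t}T=\sum_{k\ge0}\frac1{k!}\int g_k\,f^{\otimes k}\,d\mu^k .$$
A *Poisson sample* consists of $N\sim\mathrm{Poisson}(\lambda)$ independent observations. For such a sample define
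$$\widetilde T=\sum_{I\subset\{1,\dots,N\}}\lambda^{-|I|}\,g_{|I|}\big((x_i)_{i\in I}\big)\prod_{i\in I}y_i .\tag{2.1}$$

**Lemma 2.1.** *Let $\lambda,v>0$ and $t=\sigma^2\lambda/v$.*

*(a) Let $P$ be a law of $(x,y)$ whose first marginal is absolutely continuous with respect to $\mu$. Suppose that*
$$\mathbb E_P[u(x)y]=\langle f,u\rangle,\qquad \mathbb E_P[u(x)^2y^2]\le v\|u\|_2^2\qquad\text{for all }u\in L_2.\tag{2.2}$$
*Then $\mathbb E_P\widetilde T=\mathbb E_{f,t}T$ and $\mathbb E_P\|\widetilde T\|^2\le\mathbb E_{f,t}\|T\|^2$.*

*(b) Let $T$ instead be a bounded $\mathbb H$-valued statistic of a Poisson sample of points in $\mathcal X$. There is a white noise statistic $T^\circ$ such that, for every bounded probability density $f\ge v$ and $P=f\mu$,*
$$\mathbb E_{f,t}T^\circ=\mathbb E_PT,\qquad \mathbb E_{f,t}\|T^\circ\|^2\le\mathbb E_P\|T\|^2 .$$

Neither map depends on the unknown law. Each preserves the mean and does not increase the second moment, so it does not increase any quadratic risk. The maps need not preserve positivity. They are therefore not Markov kernels, and the failure of Le Cam equivalence is no obstacle.

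In regression, (2.2) holds with $v=\sigma^2+\|f\|_\infty^2$. Subtracting a crude pilot estimator brings $v$ close to $\sigma^2$.

**Lemma 2.2.** *Let $\mathcal F$ be bounded by $B$ in $\|\cdot\|_\infty$. Suppose that $\|f-f'\|_2\le5\gamma$ implies $\|f-f'\|_\infty\le b$ for $f,f'\in\mathcal F$. Let $\mathcal N\subset\mathcal F$ be a finite $\gamma$-net for $\|\cdot\|_2$. In either model of size $n$ there is an estimator $S\in\mathcal N$ with*
$$\mathbb P(\|S-f\|_\infty>b)\le2|\mathcal N|^2e^{-cn}$$
*for all $f\in\mathcal F$ and, in regression, all $P\in\mathcal P(f)$. The constant $c$ depends only on $\gamma,B,\sigma$. If $\mathcal F$ is totally bounded in $\|\cdot\|_\infty$, suitable $\gamma$ and $\mathcal N$ exist for every $b>0$.*

The two lemmas yield our first main result.

**Theorem 2.1 (Equivalence for quadratic loss).** *Let $\mathcal F$ be totally bounded in $\|\cdot\|_\infty$ and let $\delta\in(0,1)$. There are $C,c>0$ such that the following holds for every $n$, every $\mathbb H$, and every map $\psi:\mathcal F\to\mathbb H$ with $\|\psi\|\le1$.*

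*(a) For every estimator $T$ in the white noise model of size $(1-\delta)n$, there is an estimator $T'$ based on $n$ regression observations such that*
$$\sup_{P\in\mathcal P(f)}\mathbb E_P\|T'-\psi(f)\|^2\le\mathbb E_{f,(1-\delta)n}\|T-\psi(f)\|^2+Ce^{-cn}\qquad\text{for all }f\in\mathcal F.$$

*(b) For every estimator $T$ based on $n$ regression observations, there is an estimator $T'$ in the white noise model of size $(1+\delta)n$ such that*
$$\mathbb E_{f,(1+\delta)n}\|T'-\psi(f)\|^2\le\sup_{P\in\mathcal P(f)}\mathbb E_P\|T-\psi(f)\|^2+Ce^{-cn}\qquad\text{for all }f\in\mathcal F.$$

The theorem needs no entropy bound for $\mathcal F$ and no continuity of $\psi$. It compares whole risk functions, so it transfers adaptation and oracle inequalities as well as minimax bounds.

**Remark 2.1.** The supremum in (b) cannot be replaced by the risk under Gaussian noise. With that noise, $n^{-1}\sum_i y_i^2-\sigma^2$ estimates $\|f\|_2^2$ at rate $n^{-1/2}$. In white noise this is impossible over a univariate Hölder ball with $\alpha<1/4$, by the testing lower bounds in [13].

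For estimating $f$ itself, Gaussian noise does give a two-sided comparison, and boundedness can be dropped. In the rest of this section the noise is Gaussian. For a prior $\Pi$ on $L_2$ with $\int\|f\|_2^2\,d\Pi<\infty$, let $r_n(\Pi)$ and $w_t(\Pi)$ be the Bayes risks under the loss $\|\cdot\|_2^2$ in regression and in white noise. These are the expected posterior variances. Define
$$h(z)=\frac{z^2}{1+z},\qquad \Lambda(g)=\int\frac{g^4}{\sigma^2+g^2}\,d\mu .$$
Thus $\Lambda(g)$ is of fourth order where $g$ is small and never exceeds $\|g\|_2^2$.

The next lemma describes the mutual information carried by one observation of either kind.

**Lemma 2.3.** *Let $U$ be a square-integrable random element of $\mathbb H$, and let $V=\langle U,\cdot\rangle+W$ with $W$ isonormal and independent of $U$. For every $s\in\mathbb H$,*
$$0\le\mathbb E\|U-\mathbb EU\|^2-2I(U;V)\le20\,\mathbb E\,h(\|U-s\|^2).$$

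**Theorem 2.2 (Comparison without boundedness).** *Let $n,k,l\ge1$ be integers and let $S$ be any $L_2$-valued estimator based on $l$ regression observations. Put $\Delta(f)=40(1+n/k)\,\mathbb E_f\Lambda(S-f)$. For every prior with a finite second moment,*
$$r_{n+k+l}(\Pi)\le w_n(\Pi)+\int\Delta\,d\Pi,\tag{2.3}$$
$$w_{n+2k}(\Pi)\le r_n(\Pi)+\frac lk\,w_n(\Pi)+\int\Delta\,d\Pi.\tag{2.4}$$
*Moreover, for every estimator $T$ in the white noise model of size $n$, there is an estimator $T'$ based on $n+k+l$ regression observations such that*
$$\mathbb E_f\|T'-f\|_2^2\le\mathbb E_{f,n}\|T-f\|_2^2+\Delta(f)\qquad\text{for all }f\in L_2.\tag{2.5}$$

To treat Bayes and minimax risks together, take a family $\mathfrak P$ of priors with uniformly bounded second moments, and set
$$r_n=\sup_{\Pi\in\mathfrak P}r_n(\Pi),\qquad w_t=\sup_{\Pi\in\mathfrak P}w_t(\Pi).$$
If $\mathfrak P$ consists of the finitely supported priors on a bounded set $\mathcal F\subset L_2$, these are the minimax risks $r_n(\mathcal F)$ and $w_t(\mathcal F)$.

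**Theorem 2.3 (Exact risk).** *Let $\rho_n>0$ be nonincreasing, with $n\rho_n$ nondecreasing and $w_n=O(\rho_n)$. Suppose that for every $\eta>0$ there are regression estimators $S_n$ such that*
$$\sup_{\Pi\in\mathfrak P}\int\mathbb E_f\big\|(|S_n-f|-\eta)_+\big\|_2^2\,d\Pi=o(\rho_n+r_n).\tag{2.6}$$
*Then, for every $\delta\in(0,1)$,*
$$w_{(1+\delta)n}-o(\rho_n)\le r_n\le w_{(1-\delta)n}+o(\rho_n).$$
*In particular, $w_n\sim\rho_n$ implies $r_n\sim w_n$. For the minimax risk over a bounded star-shaped set $\mathcal F\subset L_2$ with at least two elements, one may take $\rho_n=w_n(\mathcal F)$.*

Condition (2.6) is of Lindeberg type. It asks that pointwise errors exceeding a fixed level contribute negligibly. It can be checked with a sieve.

**Lemma 2.4.** *Condition (2.6) holds if there are finite-dimensional subspaces $V_n\subset L_2$ such that $\|g\|_\infty^2\le m_n\|g\|_2^2$ on $V_n$, where $m_n\log n=o(n)$, and*
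$$\sup_{\Pi\in\mathfrak P}\int\inf_{g\in V_n}\|f-g\|_2^2\,d\Pi=o(\rho_n).$$

Compared with (1.1), $m_n$ may be almost as large as $n$, and the approximation error is measured only in $L_2$.

Our last main result concerns the posterior under a fixed true function.

**Theorem 2.4 (Transfer of posterior concentration).** *Let $f_0\in L_2$, $n\epsilon_n^2\to\infty$, $b_n\to0$, and*
$$G_n=\{f:\|f-f_0\|_2\le\epsilon_n,\ \|f-f_0\|_\infty\le b_n\}.$$
*Let $\Pi_n$ be priors for which the posterior mass of $G_n$ tends to one in probability under $f_0$, in both models of size $n$. For any measurable $A_n\subset G_n$ with $\Pi_n(A_n)>0$, there are nonrandom numbers $\Phi_n$, the same in both models, such that*
$$\log\Pi_n(A_n\mid\mathrm{data})=-\Phi_n+o_P(n\epsilon_n^2).$$

**Remark 2.2.** Suppose that one posterior gives a set mass at most $e^{-cn\epsilon_n^2}$, with probability tending to one, for some $c>0$. Intersecting the set with $G_n$ shows that the other posterior gives it mass tending to zero. Since $c$ may be arbitrarily small, exponential concentration at an exact radius transfers, in any metric. Unlike Theorems 2.2 and 2.3, Theorem 2.4 assumes consistency in the supremum norm.

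## 3. Applications

### 3.1. Compact classes with unspecified noise

Theorem 2.1 covers Hölder balls of every positive smoothness, in every dimension and under every design. It also covers bounded classes on a compact metric space with any common modulus of continuity.

For example, the white noise estimator of $\|f\|_1$ in [11] has mean squared error $O\{(n\log n)^{-2\alpha/(2\alpha+1)}\}$ on a univariate Hölder ball. By part (a), this bound is attainable in regression with uniform design for every $\alpha>0$, with only two noise moments. By part (b), white noise lower bounds transfer in the same way.

Tests are covered too. Let $\psi$ be the indicator of the alternative and threshold $T'$ at $1/2$. A test with error probabilities at most $\beta$ then becomes a test in the other model with error probabilities at most $4\beta+Ce^{-cn}$.

For the integrated $L_2$-distance, Gaussian noise is asymptotically least favorable.

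**Theorem 3.1.** *Let $\mathcal F$ be star-shaped and totally bounded in $\|\cdot\|_\infty$, with at least two elements. Then*
$$\inf_T\sup_{f\in\mathcal F}\sup_{P\in\mathcal P(f)}\mathbb E_P\|T-f\|_2^2\ \sim\ r_n(\mathcal F)\ \sim\ w_n(\mathcal F).$$

### 3.2. Random series and Gaussian process priors with exact risk

Let $(\varphi_j)_{j\ge1}$ be orthonormal in $L_2$, with $\sum_{j\le J}\varphi_j^2\le CJ$ for all $J$. Fourier and wavelet bases have this property under uniform design. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d., nondegenerate and square-integrable. With $Z\sim\mathrm N(0,1)$ independent of $\xi$, set
$$M(s)=\mathbb E\operatorname{var}(\xi\mid\sqrt s\,\xi+Z).$$

**Theorem 3.2.** *For $\beta>0$, let $\Pi$ be the law of $\sum_jj^{-1/2-\beta}\xi_j\varphi_j$. Then*
$$r_n(\Pi)\sim\Big(\frac{\sigma^2}{n}\Big)^{2\beta/(2\beta+1)}\int_0^\infty u^{-1-2\beta}M(u^{-1-2\beta})\,du .$$

The coefficients may be Gaussian, Laplace, spike-and-slab or heavy-tailed, and the sample paths may be unbounded.

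**Theorem 3.3.** *Let $\mathcal X$ be a compact metric space and $\mu$ any Borel probability measure on it. Let $\Pi$ be a centered Gaussian process prior with continuous covariance, whose eigenvalues $\tau_j$ in $L_2(\mu)$ are not all zero. Then*
$$r_n(\Pi)\sim\sum_j\frac{\sigma^2\tau_j}{\sigma^2+n\tau_j}.$$

The right side is the lower bound of Opper and Vivarelli [21] for the learning curve; see also [24]. It is therefore asymptotically exact, with no assumption on the eigenfunctions or on the decay of the eigenvalues.

### 3.3. Beyond bounded functions: Besov balls

Let $\mu$ be uniform on $[0,1]^p$. Let $\theta_j$ be the vector of level-$j$ coefficients of $f$ in a standard compactly supported orthonormal wavelet basis. For $1\le a,a'\le\infty$ and $Q>0$, put
$$\mathcal F=\Big\{f:\big\|\big(2^{j(\alpha+p/2-p/a)}\|\theta_j\|_{\ell_a}\big)_j\big\|_{\ell_{a'}}\le Q\Big\},\qquad \kappa=\frac\alpha p-\Big(\frac1a-\frac12\Big)_+ .$$

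**Theorem 3.4.** *If $\kappa>\alpha/(2\alpha+p)>0$, then $r_n(\mathcal F)\sim w_n(\mathcal F)$. If $0<\kappa<\alpha/(2\alpha+p)$, then $r_n(\mathcal F)/w_n(\mathcal F)\to\infty$.*

The first case includes the Sobolev balls of every order $\alpha>0$, which contain unbounded functions when $\alpha\le p/2$. The second shows that (2.6) cannot be omitted from Theorem 2.3. For $p=1$, this threshold appears in Baraud's work on rates [1].

## 4. Extensions

### 4.1. Extension to density estimation

Suppose that $x_1,\dots,x_n$ are sampled from $f\mu$, where $f$ lies in a class $\mathcal F$ of densities. Fix $\delta\in(0,1)$. For $s\in\mathcal F$, let $w_t^s(\psi)$ be the minimax quadratic risk for $\psi(f)$ over $\{f\in\mathcal F:|f-s|\le\delta s/4\}$ in the model
$$Y(u)=\langle f,u\rangle+t^{-1/2}W(u\sqrt s).$$

**Theorem 4.1.** *Let $\mathcal F$ be totally bounded in $\|\cdot\|_\infty$ and bounded away from zero. There are a finite set $\mathcal N\subset\mathcal F$ and $C,c>0$ such that, for all $n$ and all $\psi:\mathcal F\to\mathbb H$ with $\|\psi\|\le1$,*
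$$\max_{s\in\mathcal N}w^s_{(1+\delta)n}(\psi)-Ce^{-cn}\le\inf_T\sup_{f\in\mathcal F}\mathbb E_{f\mu}\|T-\psi(f)\|^2\le\max_{s\in\mathcal N}w^s_{(1-\delta)n}(\psi)+Ce^{-cn}.$$

### 4.2. Extension to sparse additive models in high dimensions

Let $\mathcal G\ne\{0\}$ be a class of functions on $[0,1]$ with integral zero. Assume that it is totally bounded in $\|\cdot\|_\infty$ and star-shaped about zero. With uniform design on $[0,1]^p$ and fixed $q\ge1$, consider
$$\mathcal F_p=\Big\{x\mapsto\sum_{j\in J}g_j(x^{(j)}):\ |J|\le q,\ g_j\in\mathcal G\Big\},$$
where $x^{(j)}$ is the $j$th coordinate of $x$.

**Theorem 4.2.** *If $p=p_n$ satisfies $\log p=o(n)$, then the conclusions of Theorems 2.1 and 3.1 hold for the sequence of classes $\mathcal F_p$.*

## 5. Proofs of the main results

**Proof of Lemma 2.1.** Working coordinatewise, we may take $\mathbb H=\mathbb R$. In part (b) set $y_i\equiv1$. For bounded $u$, define
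$$G_u=\exp\Big\{Y(u)-\frac{v\|u\|_2^2}{2\lambda}\Big\},\qquad H_u=\prod_{i\le N}\Big\{1+\frac{u(x_i)y_i}\lambda\Big\}.$$
The white noise has variance $\sigma^2/t=v/\lambda$. A Poisson sample satisfies $\mathbb E\prod_{i\le N}a(x_i,y_i)=\exp\{\lambda(\mathbb E_Pa-1)\}$ for integrable $a$. Hence $G_u$ and $H_u$ both have mean $e^{\langle f,u\rangle}$, and
$$\mathbb E_{f,t}G_uG_{u'}=e^{\langle f,u+u'\rangle}e^{v\langle u,u'\rangle/\lambda},\qquad
\mathbb E_PH_uH_{u'}=e^{\langle f,u+u'\rangle}e^{B(u,u')/\lambda},$$
where $B(u,u')=\mathbb E_P[u(x)u'(x)y^2]$.

If $A$ and $A'-A$ are positive semidefinite kernels, then so is the pointwise difference $e^{A'}-e^A=e^A(e^{A'-A}-1)$, by the Schur product theorem. In (a), both $B$ and $v\langle\cdot,\cdot\rangle-B$ are positive semidefinite. Therefore every finite linear combination satisfies
$$\mathbb E_P\Big(\sum_jc_jH_{u_j}\Big)^2\le\mathbb E_{f,t}\Big(\sum_jc_jG_{u_j}\Big)^2.\tag{5.1}$$
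In (b), $B(u,u)=\int u^2f\,d\mu\ge v\|u\|_2^2$, and (5.1) is reversed.

*Part (a).* The span of the $G_u$ is dense in $L_2(Q_{0,t}+Q_{f,t})$. To see this, represent $Y$ by its coordinates in an orthonormal basis of bounded functions. A function orthogonal to every $G_u$ defines a finite signed measure whose finite-dimensional Laplace transforms vanish, so it is zero.

The kernel $g_k$ equals $k!(\lambda/v)^{k/2}$ times the $k$th Wiener–Itô kernel of $T$ under $Q_{0,t}$. This defines $g_k$ and $\widetilde T$ for every $T\in L_2(Q_{0,t})$, and the Wiener–Itô isometry reads
$$\sum_k\frac{(v/\lambda)^k}{k!}\|g_k\|^2_{L_2(\mu^k)}=\mathbb E_{0,t}T^2.\tag{5.2}$$
For $T=G_u$ we have $g_k=u^{\otimes k}$, so $\widetilde T=H_u$.

Take $T_j$ in the span with $T_j\to T$ in $L_2(Q_{0,t}+Q_{f,t})$. By (5.2), the kernels of each order converge. The sum (2.1) is finite and the design law is absolutely continuous with respect to $\mu$, so $\widetilde T_j\to\widetilde T$ in probability. By (5.1), $(\widetilde T_j)$ is Cauchy in mean square. Both assertions therefore pass to the limit.

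*Part (b).* We may assume $v\le1$, since otherwise no density satisfies $f\ge v$. Averaging over permutations, we may also assume that $T$ depends only on the unordered sample. Let $R_f$ be the law of that sample.

The $H_u$ with $-\lambda\le u\le0$ are bounded, are closed under multiplication, and generate the $\sigma$-field of the unordered sample. By the functional monotone class theorem, their span is dense in $L_2(R_1+R_f)$. By the reverse of (5.1), the map $H_u\mapsto G_u$ extends to a linear contraction from $L_2(R_1)$ to $L_2(Q_{1,t})$. Let $T^\circ$ be the image of $T$.

Given $f$, choose $T_j$ in the span with $T_j\to T$ in $L_2(R_1+R_f)$. The images $T_j^\circ$ converge to $T^\circ$ in $L_2(Q_{1,t})$ and are Cauchy in $L_2(Q_{f,t})$. These two Gaussian measures are equivalent, so the limits coincide. The assertions again pass to the limit. ∎

**Proof of Lemma 2.2.** Let $\mathcal U$ consist of the unit vectors $(g-g')/\|g-g'\|_2$ for distinct $g,g'\in\mathcal N$. For $u\in\mathcal U$ we construct an estimate $\hat a_u$ of $\langle f,u\rangle$. In white noise, take $\hat a_u=Y(u)$. In regression, average the values $u(x_i)y_i$ after clipping them to $[-K,K]$, where $K=2(\sigma^2+B^2)/\gamma$. Clipping causes a bias of at most $\mathbb E_P[u(x)^2y^2]/K\le\gamma/2$.

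By the Gaussian tail bound or Hoeffding's inequality, all the errors $|\hat a_u-\langle f,u\rangle|$ are at most $\gamma$, except with probability $2|\mathcal N|^2e^{-cn}$.

Let $S$ minimize $\max_u|\langle g,u\rangle-\hat a_u|$ over $g\in\mathcal N$, and let $g^*\in\mathcal N$ satisfy $\|g^*-f\|_2\le\gamma$. On the good event the criterion is at most $2\gamma$ at $g^*$, hence also at $S$. Taking $u$ in the direction of $S-g^*$ gives $\|S-g^*\|_2\le4\gamma$. Thus $\|S-f\|_2\le5\gamma$, and $\|S-f\|_\infty\le b$.

If $\mathcal F$ is totally bounded, its closure in $L_\infty$ is compact. The inclusion of this closure in $L_2$ is continuous and injective, so its inverse is uniformly continuous. This provides $\gamma$ and $\mathcal N$. ∎

**Proof of Theorem 2.1.** Project $T$ and the final estimator onto the unit ball of $\mathbb H$. This does not increase the loss and bounds it by $4$. Small values of $n$ are absorbed into $C$.

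*Part (a).* Put $\lambda=(1-\delta/2)n$, and define $b>0$ by $\sigma^2\lambda/(\sigma^2+b^2)=(1-\delta)n$. Compute the pilot $S$ of Lemma 2.2 from the first $l=\lceil\delta n/4\rceil$ observations.

For $s\in\mathcal N$, let $T_s(Y)=T(Y+\langle s,\cdot\rangle)$. If $\|f-s\|_\infty\le b$, then the pair $(x,y-s(x))$ satisfies (2.2) with $f-s$ in place of $f$ and $v=\sigma^2+b^2$. By Lemma 2.1(a), the statistic $\widetilde T_s$ computed from a Poisson sample of such pairs has risk at most $\mathbb E_{f,(1-\delta)n}\|T-\psi(f)\|^2$.

Draw $N\sim\mathrm{Poisson}(\lambda)$ independently. If $N\le n-l$, apply $\widetilde T_S$ to the next $N$ observations. Otherwise return zero. The additional risk is at most
$$4\mathbb P(\|S-f\|_\infty>b)+4\mathbb P(N>n-l)\le Ce^{-cn}.$$

*Part (b).* Put $\lambda=(1+\delta/4)n$, $t=(1+\delta/2)n$, $v=\lambda/t$ and $b=\sigma(1-v)$. Split the white noise observation into independent ones of sizes $\delta n/2$ and $t$. Compute $S$ from the first, and call the second $Y$.

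Equip $\mathcal X\times\{-1,1\}$ with the product of $\mu$ and the uniform law. For $s\in\mathcal N$ and $\|f-s\|_\infty\le b$, the function
$$\pi_f(x,\omega)=1+\omega\{f(x)-s(x)\}/\sigma$$
is a bounded density with $\pi_f\ge v$. Under it, $y=s(x)+\sigma\omega$ has conditional mean $f(x)$ and conditional variance at most $\sigma^2$. Hence the law of $(x,y)$ lies in $\mathcal P(f)$.

Given a Poisson sample of points $(x_i,\omega_i)$, apply $T$ to the first $n$ pairs $(x_i,y_i)$, and return zero if $N<n$. The risk of this statistic is at most
$$\sup_{P\in\mathcal P(f)}\mathbb E_P\|T-\psi(f)\|^2+4\mathbb P(N<n).$$
Lemma 2.1(b) matches this risk, for all such $f$ at once, by a statistic of the white noise on $\mathcal X\times\{-1,1\}$ with drift $\pi_f$ and variance $v/\lambda=1/t$.

That process can be generated from $Y$ and an independent isonormal process $W'$. Its value at the test function $u_1(x)+\omega u_2(x)$ is
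$$\langle1,u_1\rangle+t^{-1/2}W'(u_1)+\{Y(u_2)-\langle s,u_2\rangle\}/\sigma .$$
Use this construction with $s=S$. Both $\mathbb P(\|S-f\|_\infty>b)$ and $\mathbb P(N<n)$ are exponentially small, which completes the proof. ∎

**Proof of Lemma 2.3.** Let $\nu_u$ be the law of $\langle u,\cdot\rangle+W$, let $\bar\nu$ be the law of $V$, and put $m=\mathbb EU$. Then
$$I(U;V)=\tfrac12\mathbb E\|U-m\|^2-\mathrm{KL}(\bar\nu\,\|\,\nu_m),\tag{5.3}$$
which gives the first inequality.

Suppose first that $\|U-s\|\le1/2$ almost surely, so that $\|U-m\|\le1$. Let $U'$ be an independent copy of $U$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$\mathrm{KL}(\bar\nu\|\nu_m)\le\chi^2(\bar\nu\|\nu_m)=\mathbb Ee^{\langle U-m,U'-m\rangle}-1\le(\mathbb E\|U-m\|^2)^2\le\mathbb E\|U-s\|^4 .$$

In general, let $E=\{\|U-s\|\le1/2\}$ and $m_E=\mathbb E(U\mid E)$, with $m_E=s$ if $\mathbb P(E)=0$. The event $E$ is determined by $U$, so $I(U;V)\ge I(U;V\mid 1_E)$. Applying the bounded case conditionally on $E$ gives
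$$2I(U;V)\ge\mathbb E[\|U-m_E\|^2;E]-2\,\mathbb E[\|U-s\|^4;E].$$
Since $\|m_E-s\|\le1/2$, we also have
$$\mathbb E\|U-m\|^2\le\mathbb E\|U-m_E\|^2\le\mathbb E[\|U-m_E\|^2;E]+4\,\mathbb E[\|U-s\|^2;E^c].$$
Subtract, and use $2z^2\le20h(z)$ for $z\le1/4$ and $4z\le20h(z)$ for $z>1/4$. ∎

In the next four proofs we rescale so that $\sigma=1$.

**Proof of Theorem 2.2.** Draw $f$ from $\Pi$. Given $f$, generate independently the pilot $S$, a sequence of regression observations, and a sequence of white noise observations of size one. Let $D_{i,j}$ consist of the first $i$ regression observations and the first $j$ white noise observations. Define
$$J(i,j)=2I(f;D_{i,j}\mid S),\qquad m(i,j)=\mathbb E\|f-\mathbb E(f\mid S,D_{i,j})\|_2^2,\qquad L=20\,\mathbb E\Lambda(S-f).$$
We may assume $L<\infty$.

*Step 1: adding one observation.* Use the chain rule and apply Lemma 2.3 conditionally on $(S,D_{i,j})$. For a new regression observation, the design point $x$ is independent of $(f,S,D_{i,j})$. Take $U=f(x)$ and $s=S(x)$, and integrate over $x$. For a new white noise observation, take $U=f$ and $s=S$, and note that $h(\|g\|_2^2)\le\Lambda(g)$ because $h$ is convex. It follows that both increments
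$$J(i+1,j)-J(i,j)\quad\text{and}\quad J(i,j+1)-J(i,j)\quad\text{lie in }[m(i,j)-L,\ m(i,j)].\tag{5.4}$$

*Step 2: exchanging observations.* By (5.4), $|J(i+1,j)-J(i,j+1)|\le L$. Hence $|J(i,0)-J(0,i)|\le iL$. Since $m$ is nonincreasing in each argument,
$$\begin{aligned}
k\{m(n+k,0)-L\}&\le J(n+k,0)-J(n,0)\\
&\le J(0,n+k)-J(0,n)+(2n+k)L\\
&\le k\,m(0,n)+(2n+k)L .
\end{aligned}$$
Thus $m(n+k,0)\le m(0,n)+\int\Delta\,d\Pi$. This gives (2.3), because $r_{n+k+l}(\Pi)\le m(n+k,0)$ and $m(0,n)\le w_n(\Pi)$. Exchanging the two arguments gives
$$m(0,n+k)\le m(n,0)+\int\Delta\,d\Pi\le r_n(\Pi)+\int\Delta\,d\Pi.\tag{5.5}$$

*Step 3: removing the pilot from (5.5).* Let $Y$ and $Y'$ be conditionally independent white noise observations of sizes $n+k$ and $k$. The chain rule, data processing and the first inequality of Lemma 2.3 give
$$2I(f;Y'\mid Y)\le2I(f;S\mid Y)+2I(f;Y'\mid Y,S)\le l\,w_n(\Pi)+k\,m(0,n+k).$$
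Now split $Y'$ into $j$ observations of size $\tau=k/j$. Apply Lemma 2.3 to each, with $U=\sqrt\tau f$ and $s=0$. This gives
$$2I(f;Y'\mid Y)\ge k\,w_{n+2k}(\Pi)-20k\,\mathbb E\,h(\tau\|f\|_2^2)/\tau .$$
The last term tends to zero as $j\to\infty$, by dominated convergence. Together with (5.5), these two bounds prove (2.4).

*Step 4: risk functions.* Let $\beta(f)$ be the right side of (2.5). Only the functions with $\beta(f)<\infty$ matter. Fix one such function $f_1$, and regard estimators as elements of the Hilbert space of $L_2$-valued statistics that are square-integrable under $f_1$.

For $\varepsilon>0$, let $A(f,\varepsilon)$ be the set of estimators whose risk at $f$ is at most $\beta(f)+\varepsilon$. This set is convex. It is closed by Fatou's lemma, since all Gaussian regression laws are equivalent. Hence it is weakly closed, and the bounded set $A(f_1,1)$ is weakly compact.

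Suppose that finitely many of these sets had empty intersection. The separating hyperplane theorem, applied to the convex set of vectors dominating some risk vector, would give a finitely supported prior with Bayes risk larger than $\int\beta\,d\Pi$. This contradicts (2.3). By compactness all the sets have a common element, which is $T'$.

The same argument with $\beta$ constant shows, in either model, that a minimax risk equals the supremum of the Bayes risks of finitely supported priors. ∎

**Proof of Theorem 2.3.** Fix $\eta>0$ and $\Pi\in\mathfrak P$. Let $\hat f$ be the posterior mean from $l$ observations, and let $S$ be its pointwise projection onto $[S_l-\eta,S_l+\eta]$. Comparing $S$ with the projection of $f$ onto the same interval gives
$$|S-f|\le\min(|\hat f-f|,2\eta)+(|S_l-f|-\eta)_+ .$$
We have $h((a+b)^2)\le16\{h(a^2)+h(b^2)\}$ and $h(z)\le\min(z,z^2)$. Therefore
$$\int\mathbb E_f\Lambda(S-f)\,d\Pi\le64\eta^2r_l+o(\rho_l+r_l),\tag{5.6}$$
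uniformly over $\Pi\in\mathfrak P$.

We first show that $r_N=O(\rho_N)$. Apply (2.3) with $l=k=\lfloor N/3\rfloor$ and $n=N-2l$. Here $n/k\le3$ and $\rho_n\le\rho_l\le5\rho_N$. For a small fixed $\eta$ and all large $N$, (5.6) gives
$$r_N/\rho_N\le C+\tfrac12\,r_l/\rho_l .$$
Each $r_l$ is finite, so induction shows that $r_N/\rho_N$ is bounded.

Now fix $\delta$. Applying (2.3) with $l=k=\lfloor\delta N/2\rfloor$ and $n=N-2l$ gives
$$r_N\le w_{(1-\delta)N}+C_\delta\{\eta^2+o(1)\}\rho_N .$$
For $\gamma\in(0,1)$, applying (2.4) with $k=\lfloor\delta n/2\rfloor$ and $l=\lfloor\gamma k\rfloor$ gives
$$w_{(1+\delta)n}\le r_n+C\gamma\rho_n+C_{\delta,\gamma}\{\eta^2+o(1)\}\rho_n.\tag{5.7}$$
Let the sample size tend to infinity, then $\eta\to0$, and then $\gamma\to0$. This proves the two inequalities. If $w_n\sim\rho_n$, the monotonicity of $n\rho_n$ lets us send $\delta\to0$ and conclude that $r_n\sim w_n$.

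Finally, let $\mathcal F$ be star-shaped. Since $w_t$ is translation invariant, we may take the center to be zero. For $t'\ge t$ and $a=\sqrt{t/t'}$,
$$w_{t'}(\mathcal F)\ge w_{t'}(a\mathcal F)=a^2w_t(\mathcal F).$$
So $t\,w_t(\mathcal F)$ is nondecreasing. It is positive because $\mathcal F$ has two distinct elements. ∎

**Proof of Lemma 2.4.** Let $\varphi$ be the vector formed by an orthonormal basis of $V_n$. Then $|\varphi(x)|^2\le m_n$ almost everywhere, and $\dim V_n\le m_n$. Put $\Gamma=n^{-1}\sum_i\varphi(x_i)\varphi(x_i)^{\mathrm T}$.

We use the matrix Chernoff bound [25, Theorem 1.1] in the following form. If independent positive semidefinite $d\times d$ matrices have norm at most $R$ and their sum has mean $I$, then the least eigenvalue of the sum is below $1/2$ with probability at most $de^{-1/(8R)}$. Hence $\Gamma\succeq I/2$, except with probability $m_ne^{-n/(8m_n)}=o(1/n)$.

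As in [5], let $S_n$ be the least squares estimator over $V_n$ on this event. Set $S_n=0$ otherwise. Write $f^\perp$ for the component of $f$ orthogonal to $V_n$. On the good event,
$$S_n-f=-f^\perp+\varphi^{\mathrm T}\Gamma^{-1}\frac1n\sum_if^\perp(x_i)\varphi(x_i)+\zeta,$$
where, given the design, $\zeta(x)$ is centered Gaussian with variance at most $\tau=2m_n/n$.

The summands in the middle term are centered, so its expected squared $L_2$-norm on the good event is at most $4m_n\|f^\perp\|_2^2/n$. Integrating the Gaussian tail gives
$$\mathbb E(|\zeta(x)|-\eta)_+^2\le4\tau e^{-\eta^2/(2\tau)}=o(1/n).$$
The exceptional event contributes $o(1/n)\int\|f\|_2^2\,d\Pi$. Since $\rho_n\ge\rho_1/n$, condition (2.6) follows. ∎

**Proof of Theorem 2.4.** Let $\nu$ be a probability measure on the ball of radius $1/2$ about the origin of $\mathbb H$. Let $m$ be its mean, and put
$$q=\int\|u\|^4d\nu(u),\qquad z=\int e^{W(u)-\|u\|^2/2}d\nu(u).$$
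We claim that, with universal constants,
$$\mathbb E\log z=-\tfrac12\|m\|^2+O(q),\qquad\mathbb E(\log z)^2\le C\int\|u\|^2d\nu(u).\tag{5.8}$$

Write $\bar u=u-m$. Then $z=e^{W(m)-\|m\|^2/2}R$, where
$$R=\int\exp\{W(\bar u)-\langle\bar u,m\rangle-\|\bar u\|^2/2\}\,d\nu(u)\ge e^{-1/2}$$
by Jensen's inequality. Moreover,
$$\mathbb ER=\int e^{-\langle\bar u,m\rangle}d\nu(u),\qquad \mathbb ER^2=\iint e^{\langle\bar u,\bar u'\rangle-\langle\bar u+\bar u',m\rangle}d\nu(u)\,d\nu(u').$$
Both exponents are bounded, have mean zero, and have mean square $O(q)$. So $\mathbb ER=1+O(q)$ and $\mathbb E(R-1)^2=O(q)$. For $R\ge e^{-1/2}$ we have $|\log R-(R-1)|\le C(R-1)^2$ and $|\log R|\le C|R-1|$. This proves (5.8).

Let $n$ be so large that $b_n\le1/2$. For $A\subset G_n$ with $\Pi_n(A)>0$, let $Z(A)$ be the integral over $A$, with respect to $\Pi_n$, of the likelihood ratio against $f_0$. We allow any mixture of regression observations and white noise observations of size one.

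Adding an observation multiplies $Z(A)$ by a factor of the form $z$. Let $g=f-f_0$ have the law induced by the current posterior conditioned on $A$, and let $\hat g$ be its mean. For white noise, $\nu$ is the law of $g$. For regression at the point $x$, $\nu$ is the law of $g(x)$. On $G_n$ we have $\|g\|_2^4\le\int g^4d\mu\le b_n^2\epsilon_n^2$. By (5.8), the conditional expected increase of $\log Z(A)$ is therefore
$$-\tfrac12\|\hat g\|_2^2+O(b_n^2\epsilon_n^2)$$
for either kind of observation. Exchanging the $n$ observations one at a time shows that the values of $\mathbb E\log Z(A)$ in the two models differ by $O(nb_n^2\epsilon_n^2)$.

The Efron–Stein inequality bounds $\operatorname{var}\log Z(A)$ by the sum of the mean squared changes caused by deleting one observation. By (5.8), this sum is $O(n\epsilon_n^2)$ in either model. Hence, in both models, $\log Z(A)$ equals the same nonrandom number up to $o_P(n\epsilon_n^2)$. Apply this to $A_n$ and $G_n$, and use
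$$\Pi_n(A_n\mid\mathrm{data})=\Pi_n(G_n\mid\mathrm{data})\,Z(A_n)/Z(G_n).\qquad∎$$

**Proof of Theorem 3.1.** Lemma 2.2 with $b=\eta$ makes the left side of (2.6) exponentially small, whereas $w_n(\mathcal F)\ge c/n$. Theorem 2.3 then gives $r_n(\mathcal F)\sim w_n(\mathcal F)$.

The minimax risk with unspecified noise is at least $r_n(\mathcal F)$. By Theorem 2.1(a), with $\psi(f)$ a fixed multiple of $f$, it is at most
$$w_{(1-\delta)n}(\mathcal F)+Ce^{-cn}\le w_n(\mathcal F)/(1-\delta)+Ce^{-cn}.$$
Let $\delta\to0$. ∎

**Proof of Theorem 3.2.** In white noise the coefficients are estimated separately. Put $J=(n/\sigma^2)^{1/(2\beta+1)}$ and $F(u)=u^{-1-2\beta}M(u^{-1-2\beta})$. Then
$$w_n(\Pi)=J^{-2\beta}\cdot\frac1J\sum_{j\ge1}F(j/J).$$
The function $M$ is positive and nonincreasing, and $M(s)\le\min(\operatorname{var}\xi,1/s)$. So $F$ is continuous almost everywhere and is bounded by the nonincreasing integrable function $\min(1,u^{-1-2\beta}\operatorname{var}\xi)$. By dominated convergence, the Riemann sum converges to $\int_0^\infty F$.

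Let $V_n$ be spanned by the first $\lfloor n/\log^2n\rfloor$ basis functions. The mean squared approximation error is $O\{(n/\log^2n)^{-2\beta}\}=o(J^{-2\beta})$. Apply Lemma 2.4 and Theorem 2.3 with $\rho_n=J^{-2\beta}\int_0^\infty F$. ∎

**Proof of Theorem 3.3.** The stated sum equals $w_n(\Pi)$, and it is an admissible choice of $\rho_n$. Let $S_n$ be the posterior mean and $v_n(x)$ the posterior variance. Given the design, $f(x)-S_n(x)\sim\mathrm N(0,v_n(x))$. Since $(|z|-\eta)_+^2\le z^4/\eta^2$, the left side of (2.6) is at most $3\eta^{-2}\mathbb E\int v_n^2\,d\mu$.

Fix $\gamma>0$. Partition $\mathcal X$ into finitely many Borel cells within which $\mathbb E\{f(x)-f(x')\}^2\le\gamma$. Except with probability $Ce^{-cn}$, every cell of positive mass contains at least $\sigma^2/\gamma$ design points. On that event, predicting $f(x)$ by the average response in its cell shows that $v_n\le2\gamma$ almost everywhere. Also, $v_n$ never exceeds the prior variance, which is bounded. Hence
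$$\mathbb E\int v_n^2\,d\mu\le2\gamma\,r_n(\Pi)+Ce^{-cn}.$$
As $\gamma$ is arbitrary, (2.6) holds and Theorem 2.3 applies. ∎

**Proof of Theorem 3.4.** For $\kappa>0$, the white noise minimax risk $w_n(\mathcal F)$ is of exact order $n^{-2\alpha/(2\alpha+p)}$ [7].

Let $V_n$ be spanned by the wavelets up to level $j$, where $2^{jp}\asymp n/\log^2n$. Then $m_n\lesssim2^{jp}$, and the squared approximation error over $\mathcal F$ is $O(2^{-2jp\kappa})$. In the first case this is $o(w_n(\mathcal F))$, so Lemma 2.4 and Theorem 2.3 apply.

In the second case $a<2$. Choose a wavelet at a level with $2^{jp}\asymp n$ whose support has measure at most $1/(2n)$. The class $\mathcal F$ contains a multiple of it with $L_2$-norm of order $n^{-\kappa}$. With probability at least $1/2$, no design point falls in its support, and then the data cannot distinguish it from zero. Thus $r_n(\mathcal F)\gtrsim n^{-2\kappa}$, which is of larger order than $w_n(\mathcal F)$. ∎

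**Proof of Theorem 4.1.** Put $b=\delta/4$. Apply Lemma 2.1 with reference measure $s\mu$, density $f/s$, $y\equiv1$ and $\sigma=1$. Consider the densities with $|f-s|\le bs$. Part (a) shows that a Poisson sample attains every quadratic risk function of the Gaussian model of size $\lambda/(1+b)$. Part (b) shows that the Gaussian model of size $\lambda/(1-b)$ attains every quadratic risk function of the Poisson sample.

For the lower bound, take $\lambda=(1+\delta/4)n$. Then $\lambda/(1-b)\le(1+\delta)n$ and $\mathbb P(N<n)\le e^{-cn}$.

For the upper bound, note that the proof of Lemma 2.2 applies with $y\equiv1$, since $\mathbb E\,u(x)^2\le\|f\|_\infty$ for unit vectors $u$. Because $\mathcal F$ is bounded away from zero, $\lceil\delta n/4\rceil$ observations give a pilot $S\in\mathcal N$ with $|f-S|\le bS$, except with probability $Ce^{-cn}$. Take $\lambda=(1-\delta/2)n$, so that $\lambda/(1+b)\ge(1-\delta)n$, and finish as in Theorem 2.1(a). ∎

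**Proof of Theorem 4.2.** A difference of two elements of $\mathcal F_p$ is a sum of at most $2q$ mutually orthogonal terms $g_j-g_j'$ with $g_j,g_j'\in\mathcal G$. Hence Lemma 2.2 applies with $B$ and $\gamma$ independent of $p$, and with $|\mathcal N|\le(Cp)^q$. Since $\log p=o(n)$, a pilot based on any fixed fraction of the sample fails with exponentially small probability. The proof of Theorem 2.1 is therefore unchanged.

Each $\mathcal F_p$ is star-shaped, and a two-point submodel gives $w_n(\mathcal F_p)\ge c/n$ uniformly in $p$. The upper bound of Theorem 3.1 follows as before. Theorem 2.1(a) also gives $r_l(\mathcal F_p)=O(w_n(\mathcal F_p))$ whenever $l\asymp n$. So the pilot in (5.6) satisfies
$$\int\mathbb E_f\Lambda(S-f)\,d\Pi\le\{C\eta^2+o(1)\}\,w_n(\mathcal F_p).$$
Consequently (5.7) holds with $\rho_n=w_n(\mathcal F_p)$. Together with $w_{(1+\delta)n}(\mathcal F_p)\ge w_n(\mathcal F_p)/(1+\delta)$, this gives the matching lower bound. ∎
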